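\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{algorithm}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}

\title{Average-Value Allocation in Two Greedy Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhawalkar, Feng, Gupta, Mehta, Wajc and Wang (APPROX 2024) gave a randomized $\frac{4e}{e-1}$-approximation for welfare maximization under average-value constraints. We give a short elementary proof of a stronger statement: sorting the items and making two greedy passes over them is a deterministic $2$-approximation. The same approach simplifies their online theorem. It yields a deterministic polynomial-time $6$-approximation of the optimal online algorithm under independent arrivals, where the previous guarantee was $57$ for i.i.d.\ arrivals. Neither proof uses linear programming, randomized rounding or any outside approximation algorithm.
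\end{abstract}

\section{Introduction}

In the \emph{average-value allocation} problem (AVA) of Bhawalkar et al.~\cite{BFG24}, item $i$ is worth $v_{ij}$ to buyer $j$, and buyer $j$ has a threshold $\rho_j$. The task is to give the buyers disjoint sets of items $A_j$ that maximize the welfare $\sum_j\sum_{i\in A_j}v_{ij}$, subject to
\begin{equation}\label{eq:average}
\forall j,\qquad \sum_{i\in A_j}v_{ij}\ \ge\ \rho_j\cdot|A_j|.
\end{equation}
Thus items above a buyer's threshold subsidize items below it. This makes the problem unlike packing problems, since taking an item from a buyer can destroy feasibility. Moreover, the same item may provide a subsidy at one buyer and need one at another. We show that a suitable order on the items lets a greedy algorithm handle both difficulties.

\subsection{Our Results and Techniques}

The main offline theorem of \cite[Theorem 1.2]{BFG24} gives a randomized polynomial-time algorithm with approximation ratio $\frac{4e}{e-1}\approx 6.33$. We prove the following strengthening.

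\begin{theorem}[Offline AVA]\label{thm:offline}
AVA has a deterministic polynomial-time $2$-approximation algorithm. With $n$ buyers and $m$ items, it uses $O(nm^2\log m)$ arithmetic operations.
\end{theorem}

The proof in \cite{BFG24} has four stages. It cuts an optimal solution into bundles with one subsidizing item each, and then fixes the role of every item at random. It encodes the result as a generalized assignment problem (GAP) with a matroid constraint. Finally, it invokes the continuous-greedy-based algorithm of \cite{CCPV11} for that problem.

Our proof starts from an exchange argument: if the items are sorted by the best value they can earn without a subsidy, then in an optimal solution subsidies only flow forward. So we scan the items backward, and price each one at what it would gain by subsidizing later items. A forward scan then allocates them. Two short counts show that the sum $U$ of the initial prices satisfies
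\[
\OPT/2\ \le\ U\ \le\ \text{the algorithm's welfare}.
\]
The only subroutine is the greedy rule for knapsack, whose few-line analysis we include.

\paragraph{Online Algorithms.}
For known i.i.d.\ arrivals, \cite[Theorems 1.3 and 5.4]{BFG24} give a randomized $57$-approximation of the optimal online algorithm. They round an LP over bundles, and their analysis uses a coupling with an auxiliary algorithm and treats small and large deficits separately. We instead run our backward scan before the first arrival, and our forward scan online.

\begin{theorem}[Online AVA]\label{thm:online}
Suppose the arrivals are independent, with known and possibly different distributions. Then a deterministic polynomial-time online algorithm obtains at least $1/6$ of the expected welfare of every online algorithm, including computationally unbounded ones.
\end{theorem}

We do not revisit the hardness results of \cite{BFG24}, their extension to budgets, or their bounds against the ex-post optimum.

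\subsection{Related Work}

\paragraph{Average-value allocation.}
The closest work is \cite{BFG24}, and we know of no later simplification or improvement of it. That paper also gives a $32$-approximation by LP rounding, and shows that ratios below $\frac{e}{e-1}$ are NP-hard to achieve. Our proofs use none of its lemmas, but we borrow its terminology and three of its ideas: allocating in bundles, charging a lost item to the bundle's subsidizing item, and bounding a bundle's deficit by Markov's inequality. Lemma~\ref{lem:order} extends its observation that, when all thresholds are equal, an item that can stand alone never needs a subsidy.

\paragraph{Local ratio.}
Computing residual profits in one pass and selecting in the reverse order is the local-ratio scheme of Bar-Noy et al.~\cite{BBF01} and of Berman and DasGupta~\cite{BD00}. Cohen, Katzir and Raz~\cite{CKR06} apply it to GAP, solving one knapsack problem per bin on residual profits. Our offline algorithm adapts theirs to a setting in which each bin is itself an item that another bin may take.

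\paragraph{Approximating the optimum online algorithm.}
Our online prices follow a backward recursion with probability-weighted increments, as in the value-function approximations of Rusmevichientong, Sumida and Topaloglu~\cite{RST20}. We bound the benchmark through the independence of its decisions from later arrivals, as do \cite{PPSW21,BFG24}.

\subsection{Problem Formulation}

All values and thresholds are non-negative rationals. A pair $(i,j)$ is a \emph{$P$-edge} with \emph{excess} $v_{ij}-\rho_j$ if $v_{ij}\ge\rho_j$. Otherwise it is an \emph{$N$-edge} with \emph{deficit} $\rho_j-v_{ij}>0$. Constraint~\eqref{eq:average} says that each buyer's total deficit is at most their total excess. A \emph{bundle} for buyer $j$ consists of one item on a $P$-edge to $j$ and any number of items on $N$-edges to $j$. It is \emph{permissible} if the one excess covers all the deficits. Disjoint permissible bundles form a feasible allocation. We add a dummy buyer whose threshold and values are all zero, so that every item has a $P$-edge. This does not change the optimum.

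In the online setting, one item arrives at each step $t=1,\dots,T$. Its \emph{type} (its vector of values) is drawn from a known distribution over $m$ types, independently of the other steps. Each item is allocated or discarded on arrival, irrevocably. As in \cite{BFG24}, an online algorithm must satisfy \eqref{eq:average} after every step. Polynomial time means polynomial in $T$ and the input length.

\subsection{Paper Outline}

In \S\ref{sec:structure} we prove the ordering lemma and recall the knapsack rule. Theorem~\ref{thm:offline} is proved in \S\ref{sec:offline}, and Theorem~\ref{thm:online} in \S\ref{sec:online}.

\section{The Structure of Optimal Solutions for AVA}\label{sec:structure}

Let $\pi_i:=\max\{v_{ij}\mid (i,j)\text{ is a $P$-edge}\}$ be the most that item $i$ can earn without a subsidy.

\begin{lemma}[Ordering Lemma]\label{lem:order}
Number the items so that $\pi_1\ge\dots\ge\pi_m$. If an optimal allocation gives buyer $j$ an item $p$ on a $P$-edge and an item $i$ on an $N$-edge, then $p<i$.
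\end{lemma}
\begin{proof}
Moving $i$ to its best $P$-edge preserves feasibility, so optimality gives $\pi_i\le v_{ij}$. Hence $\pi_i\le v_{ij}<\rho_j\le v_{pj}\le\pi_p$.
\end{proof}

To decide which later items an item should subsidize, we use Dantzig's rule~\cite{Dan57}. Consider a knapsack of capacity $C\ge0$, and elements with sizes $s_i>0$ and possibly negative profits $a_i$. Sort the elements of positive profit by non-increasing $a_i/s_i$. The \emph{greedy set} is the longest prefix of this list with total size at most $C$.

\begin{fact}[Greedy Knapsack]\label{fact:knapsack}
Let $g$ be the profit of the greedy set, and let $M\ge0$ be an upper bound on every $a_i$. If fractions $z_i\in[0,1]$ satisfy $\sum_i z_is_i\le C$, then $\sum_i z_ia_i\le g+M$.
\end{fact}
\begin{proof}
This is clear if the greedy set contains all elements of positive profit. Otherwise, add to it the next element $k$ of the list. This gives a set $S'$ of size more than $C$. For $\lambda:=a_k/s_k>0$, the quantity $a_i-\lambda s_i$ is non-negative on $S'$ and non-positive elsewhere. Therefore
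\[
\sum_i z_ia_i\ \le\ \lambda C+\sum_{i\in S'}(a_i-\lambda s_i)\ \le\ \sum_{i\in S'}a_i\ \le\ g+M.\qedhere
\]
\end{proof}

\section{An Offline Algorithm via Two Greedy Passes}\label{sec:offline}

In Phase I of Algorithm~\ref{alg:offline}, each item $p$ plans a bundle by outbidding the current prices $y_i$ of later items. When choosing a buyer we count the value of $p$ twice: once for $p$ itself, and once for the item that the greedy set may lose. Phase II carries out the plans, with priority to earlier items.

\begin{algorithm}[H]
\caption{Offline allocation}\label{alg:offline}
\begin{algorithmic}[1]
\State Number the items so that $\pi_1\ge\dots\ge\pi_m$
\For{$p=m,\dots,1$} \Comment{Phase I}
  \For{\textbf{each} $P$-edge $(p,j)$}
    \State Form a knapsack of capacity $v_{pj}-\rho_j$ on the items $i>p$ with $v_{ij}<\rho_j$
    \State Give item $i$ size $\rho_j-v_{ij}$ and profit $v_{ij}-y_i$
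    \State Let $S_{pj}$ be the greedy set and $g_{pj}$ its profit
  \EndFor
  \State Among these edges, pick $(p,j_p)$ maximizing $2v_{pj}+g_{pj}$
  \State $(v_p,S_p,g_p)\gets(v_{pj_p},S_{pj_p},g_{pj_p})$
  \State Set $y_p\gets v_p+g_p$, and $y_i\gets v_{ij_p}$ for each $i\in S_p$
\EndFor
\For{$p=1,\dots,m$} \Comment{Phase II}
  \If{$p$ is unallocated}
    \State Open a bundle: allocate $p$ and all unallocated items of $S_p$ to $j_p$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The excess of $p$ covers the deficits of all of $S_p$, so every opened bundle is permissible and the output is feasible. The running time is dominated by $O(nm)$ sorts of at most $m$ numbers each.

\subsection{Analysis}

Greedy sets contain only items of positive profit, so prices never fall. For $i\in S_p$, let $\delta_{pi}>0$ be the amount by which iteration $p$ of Phase I raises $y_i$, and let $\delta_{pi}=0$ for $i\notin S_p$. Then $\sum_i\delta_{pi}=g_p$. From now on $y_i$ denotes the \emph{final} price. Iteration $p$ creates a price of $v_p+g_p$ and raises other prices by $g_p$ in total, so
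\begin{equation}\label{eq:prices}
y_p\ge v_p+g_p\ge 0\qquad\text{and}\qquad\sum_i y_i=\sum_p(v_p+2g_p).
\end{equation}
We compare both the algorithm and the optimum with $U:=\sum_p(v_p+g_p)$.

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:offline} obtains welfare at least $U$.
\end{lemma}
\begin{proof}
Let $B$ be the set of items that open a bundle. An item $i\in B$ earns $v_i$, and lies in no $S_p$ with $p\in B$. An item $i\notin B$ joins the bundle of the smallest $r\in B$ with $i\in S_r$. It earns its price just after iteration $r$ of Phase I, which is
\[
v_i+g_i+\sum_{p\ge r}\delta_{pi}\ \ge\ v_i+g_i+\sum_{p\in B}\delta_{pi}.
\]
Summing over all items, the welfare is at least $\sum_i v_i+\sum_{i\notin B}g_i+\sum_{p\in B}g_p=U$.
\end{proof}

\begin{lemma}\label{lem:opt}
The optimal welfare satisfies $\OPT\le 2U$.
\end{lemma}
\begin{proof}
Fix an optimal allocation. Let $P_j$ and $N_j$ be the items it gives buyer $j$ on $P$-edges and $N$-edges, respectively. We first show that
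\begin{equation}\label{eq:share}
\sum_{i\in N_j}(v_{ij}-y_i)\ \le\ \sum_{p\in P_j}(g_{pj}+v_{pj}).
\end{equation}
This is trivial if $N_j=\emptyset$. Otherwise $P_j$ has positive total excess, and we let $z_p\in[0,1]$ be the fraction of it contributed by $p\in P_j$. By Lemma~\ref{lem:order}, every item of $N_j$ is an element of the knapsack of $(p,j)$. Since the excess of $P_j$ covers the deficit of $N_j$, taking a $z_p$ fraction of each item of $N_j$ respects this knapsack's capacity. Each element $i$ had profit at least $v_{ij}-y_i$ and at most $\rho_j\le v_{pj}$. So Fact~\ref{fact:knapsack} gives $z_p\sum_{i\in N_j}(v_{ij}-y_i)\le g_{pj}+v_{pj}$, and summing over $p\in P_j$ yields \eqref{eq:share}.

By \eqref{eq:share}, the choice of $j_p$, and \eqref{eq:prices},
\[
\sum_{i\in P_j\cup N_j}(v_{ij}-y_i)\ \le\ \sum_{p\in P_j}(2v_{pj}+g_{pj}-y_p)\ \le\ \sum_{p\in P_j}(2v_p+g_p-y_p)\ \le\ \sum_{p\in P_j}v_p.
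\]
Summing over buyers and using \eqref{eq:prices} again, we get $\OPT\le\sum_i y_i+\sum_p v_p=2U$.
\end{proof}

Lemmas~\ref{lem:alg} and~\ref{lem:opt} together prove Theorem~\ref{thm:offline}.

\begin{remark}
The analysis is tight. The output consists of permissible bundles, and \cite[Remark 2.5]{BFG24} gives instances on which every such allocation loses a factor arbitrarily close to $2$.
\end{remark}

\section{An Online Algorithm: Approximating the Online Optimum}\label{sec:online}

In this section an \emph{item} $i$ is a pair of a type and a step $t_i$ at which that type arrives with probability $q_i>0$. There are at most $mT$ items, and exactly one of those with $t_i=t$ arrives at step $t$.

Algorithm~\ref{alg:online} follows the offline algorithm, with time as the order. Sizes, profits and price increments are now weighted by arrival probabilities. Each plan spends only half of the excess in expectation, which leaves room for chance.

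\begin{algorithm}[H]
\caption{Online allocation}\label{alg:online}
\begin{algorithmic}[1]
\For{$t=T,\dots,1$} \Comment{Phase I, before any arrival}
  \For{\textbf{each} item $p$ with $t_p=t$}
    \For{\textbf{each} $P$-edge $(p,j)$}
      \State Form a knapsack of capacity $\frac12(v_{pj}-\rho_j)$ on the items $i$ with $t_i>t$, $v_{ij}<\rho_j$
      \State Give item $i$ size $q_i(\rho_j-v_{ij})$ and profit $q_i(v_{ij}-y_i)$
      \State Let $S_{pj}$ be the greedy set and $g_{pj}$ its profit
    \EndFor
    \State Among these edges, pick $(p,j_p)$ maximizing $3v_{pj}+2g_{pj}$
    \State $(v_p,S_p,g_p)\gets(v_{pj_p},S_{pj_p},g_{pj_p})$ and $y_p\gets v_p+g_p$
    \State Set $\delta_{pi}\gets v_{ij_p}-y_i$ for $i\in S_p$, and $\delta_{pi}\gets0$ for all other $i$
  \EndFor
  \State $y_i\gets y_i+\sum_{p:\,t_p=t}q_p\,\delta_{pi}$ for each $i$ with $t_i>t$
\EndFor
\For{\textbf{each} arriving item $p$} \Comment{Phase II, online}
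  \If{$p$ is not reserved}
    \State Open a bundle: allocate $p$ to $j_p$, and reserve for it all unreserved items of $S_p$
  \Else
    \State Add $p$ to the bundle that reserved it if this is permissible, and otherwise discard $p$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

All bundles stay permissible, so the allocation is feasible after every step. The algorithm performs $O(nmT)$ sorts of at most $mT$ numbers each. These numbers have polynomial length. Indeed, prices are at most $T\cdot\max_{ij}v_{ij}$, and if $Q$ is a common denominator of the input, then after $k$ iterations all prices are multiples of $Q^{-k-1}$.

\subsection{Analysis}

Again prices never fall, and $y_i$ denotes the final price from now on. This time $g_p=\sum_i q_i\delta_{pi}$, and so
\begin{equation}\label{eq:on-prices}
y_p\ge v_p+g_p\ge 0\qquad\text{and}\qquad\sum_i q_iy_i=\sum_p q_p(v_p+2g_p).
\end{equation}
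Let $U:=\sum_p q_p(v_p+g_p)$. If $p$ opens a bundle and reserves the set $R\subseteq S_p$, we call $v_p+\sum_{i\in R}q_iv_{ij_p}$ the \emph{planned value} of this bundle. Let $W$ be the total planned value of the opened bundles. We begin with the counterpart of Lemma~\ref{lem:alg}.

\begin{lemma}\label{lem:planned}
$\E[W]\ge U$.
\end{lemma}
\begin{proof}
Let $\alpha_p$ be the probability that item $p$ is never reserved. This event is decided before step $t_p$, so $p$ opens a bundle with probability $\alpha_pq_p$. Put $w_i:=0$ if item $i$ is never reserved. If item $r$ reserves it, put
\[
w_i\ :=\ v_{ij_r}\ =\ v_i+g_i+\delta_{ri}+\sum_{p:\,t_p>t_r}q_p\,\delta_{pi},
\]
where the equality unrolls the price updates. In both cases,
\[
w_i=(v_i+g_i)\cdot\mathbf 1[i\text{ is reserved}]+\sum_p Z_{pi}\,\delta_{pi},
\]
where $Z_{pi}$ equals $q_p$ if $i$ is reserved before step $t_p$, equals $1$ if $p$ reserves $i$, and is $0$ otherwise.

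Fix $i\in S_p$, and condition on any history before step $t_p$ that leaves $p$ unreserved. If $i$ is already reserved, then $Z_{pi}=q_p$. If not, then $Z_{pi}=1$ exactly when $p$ arrives, which has probability $q_p$. Hence $\E[Z_{pi}]\ge\alpha_pq_p$, and so
\begin{align*}
\E[W]&=\sum_p\alpha_pq_pv_p+\sum_i q_i\,\E[w_i]\\
&\ge\sum_p\alpha_pq_pv_p+\sum_i(1-\alpha_i)\,q_i(v_i+g_i)+\sum_p\alpha_pq_pg_p\ =\ U.\qedhere
\end{align*}
\end{proof}

Next we account for reserved items that arrive but do not fit.

\begin{lemma}\label{lem:realized}
Algorithm~\ref{alg:online} obtains expected welfare at least $\E[W]/2$.
\end{lemma}
\begin{proof}
Condition on a history that ends with $p$ opening a bundle for $j=j_p$ and reserving $R$. Say that the bundle \emph{overflows} at the first step, if any, at which the total deficit of the arrived items of $R$ exceeds $v_{pj}-\rho_j$. The expected total deficit is at most half this amount, so by Markov's inequality an overflow has probability at most $1/2$. (If $v_{pj}=\rho_j$, then $R$ is empty.)

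Call an arrival from $R$ \emph{timely} if the bundle did not overflow at an earlier step. By independence of the steps, each $i\in R$ has a timely arrival with probability at least $q_i/2$. Every timely arrival is allocated, except one that causes an overflow, and that one is worth less than $\rho_j\le v_p$. So the bundle's expected value is at least
\[
v_p+\frac12\sum_{i\in R}q_iv_{ij}-\frac12v_p,
\]
which is half its planned value. Averaging over histories and summing over $p$ proves the lemma.
\end{proof}

It remains to bound the benchmark, which we do as in Lemma~\ref{lem:opt}.

\begin{lemma}\label{lem:opton}
Every (possibly randomized) online algorithm $\calA$ has expected welfare at most $3U$.
\end{lemma}
\begin{proof}
Whenever $\calA$ allocates an item on an $N$-edge, pay its deficit from the unspent excess of the same buyer's earlier items, oldest first. This is possible because $\calA$ is feasible after every step. Let $f_{pi}\in[0,1]$ be the fraction of the deficit of $i$ paid by $p$, with $f_{pi}=0$ if there is no such payment. For a $P$-edge $(p,j)$, let $\calE_{pj}$ be the event that $p$ arrives and $\calA$ allocates it to $j$. The welfare of $\calA$ minus the total price of the items it allocates is then
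\begin{equation}\label{eq:surplus}
\sum_{P\text{-edges }(p,j)}\mathbf 1[\calE_{pj}]\cdot\Big(v_{pj}-y_p+\sum_i f_{pi}(v_{ij}-y_i)\Big).
\end{equation}

Condition on an event $\calE_{pj}$ of positive probability. Then $p$ pays only for elements $i$ of the knapsack of $(p,j)$. For these, put $z_i:=\E[f_{pi}\mid\calE_{pj}]/q_i$. Since $\calA$ is online and $t_i>t_p$, item $i$ still arrives with probability $q_i$, and so $z_i\le1$. Since $p$ never pays more than its excess, $\sum_i z_iq_i(\rho_j-v_{ij})\le v_{pj}-\rho_j$. Thus the fractions $z_i/2$ respect the knapsack's capacity. Each element $i$ had profit at least $q_i(v_{ij}-y_i)$ and at most $v_{pj}$, so Fact~\ref{fact:knapsack} gives
\[
\sum_i z_iq_i(v_{ij}-y_i)\ \le\ 2(g_{pj}+v_{pj}).
\]
The parenthesized term in \eqref{eq:surplus} therefore has conditional expectation at most $3v_{pj}+2g_{pj}-y_p$. By the choice of $j_p$ and \eqref{eq:on-prices}, this is at most $2v_p+g_p$.

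Finally, $\sum_j\Pr[\calE_{pj}]\le q_p$, and the allocated items have expected total price at most $\sum_i q_iy_i$. By \eqref{eq:on-prices}, the expected welfare of $\calA$ is at most
\[
\sum_p q_p(2v_p+g_p)+\sum_p q_p(v_p+2g_p)\ =\ 3U.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:planned} and~\ref{lem:realized}, Algorithm~\ref{alg:online} has expected welfare at least $U/2$. Together with Lemma~\ref{lem:opton}, this proves Theorem~\ref{thm:online}.

\end{document}
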